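\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\nb}{\operatorname{nb}}
\newcommand{\mb}{\operatorname{mb}}
\newcommand{\des}{\operatorname{de}}
\newcommand{\List}{\operatorname{List}}
\newcommand{\Sieve}{\operatorname{Sieve}}

\begin{document}

\title[Smoothed learning of Bayesian networks]{Learning Bayesian networks\\
in smoothed polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a discrete Bayesian network on an unknown DAG with $n$ vertices and
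in-degree at most $d$, whose conditional probabilities are at least $c$ and
have been randomly perturbed within intervals of length $\sigma$. We show
that its Markov equivalence class can be recovered from independent samples
in time polynomial in $n$, $c^{-d}$ and $1/\sigma$. The exponent does not
depend on $d$, so for fixed $c$ the time is polynomial in $1/\sigma$ and
the size of the network. No form of faithfulness is assumed. The proof
adapts Draisma's positivity argument for the nonsingularity of partial
correlation hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:Introduction}

\subsection*{DAGs}
Throughout, $G$ is a directed acyclic graph (DAG) on a set $V$ of $n$
vertices, in which the set $\pa(v)$ of parents of any vertex $v$ has at most
$d$ elements. Out-degrees are arbitrary. The set $\des(v)$ consists of $v$
and its descendants. For the analysis we fix a topological order of $G$, to
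which the words \emph{earlier}, \emph{later} and \emph{last} refer; the
algorithm does not know this order. We abbreviate $S\cup\{i\}$ to $S+i$ and
$S\setminus\{i\}$ to $S-i$.

\subsection*{Smoothed Bayesian networks}
Let $Q=\{0,\ldots,q-1\}$ with $q\geq 2$. A Bayesian network on $G$ is a
random vector $X\in Q^V$ with
\[ \Pr[X=x]=\prod_{v\in V}\theta_v(x_v\mid x_{\pa(v)}), \]
where each \emph{table} $\theta_v$ is a conditional distribution. We also say
that $X$ \emph{factorises} according to $G$. Two DAGs are \emph{Markov
equivalent} if the same distributions factorise according to both.

In the spirit of smoothed analysis \cite{ST04}, we let an adversary choose
the network up to a small random perturbation. The adversary picks $G$ and,
for every $v$ and $y\in Q^{\pa(v)}$, the entries $\theta_v(x\mid y)$ with
$x\geq 2$ and an interval $\Lambda_{v,y}$ of length at least $\sigma$. Then
the parameters
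\[ a_{v,y}:=\theta_v(1\mid y) \]
are drawn independently and uniformly from the $\Lambda_{v,y}$, and
$\theta_v(0\mid y)$ receives the remaining mass. If all entries are at least
$c>0$ for every outcome, we call the result a \emph{$(c,\sigma)$-smoothed
network}. In particular, $c\leq 1/q\leq 1/2$.

\subsection*{The learning problem}
Can one efficiently learn a typical Bayesian network from samples? Meek
\cite{Meek95} proved that almost all tables are \emph{faithful}: they satisfy
only the conditional independences forced by $G$. With exact independence
tests, the PC algorithm \cite{SGS01} then finds the equivalence class of $G$.
Meek also pointed out that this leaves open what can be inferred from data,
because there the issue is \emph{near} violations of faithfulness. In the
Gaussian case these fill a large part of the parameter space
\cite{URBY13,LUSB14}.

There are computational obstacles as well. Finding a smallest network for a
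given distribution is NP-hard \cite{CHM04}. Moreover, even if only one vertex
has parents, finding them includes the problem of learning a sparse parity
with noise, for which the exponent of $n$ in all known algorithms grows with
$d$; see \cite{Val15}.

\subsection*{Main result}
We show that a perturbation of inverse polynomial size removes both the
statistical and the computational difficulty.

\begin{thm} \label{thm:main}
There are an absolute constant $C$ and an algorithm with the following
property. Given $d,c,\sigma$, a number $\delta\in(0,1)$, and independent
samples from a $(c,\sigma)$-smoothed network on $G$, the algorithm uses at
most
\[ C\left(\frac{n}{\sigma\,\delta\,c^{d}}\right)^{C} \]
samples and time, and it returns a DAG that is Markov equivalent to $G$ with
probability at least $1-\delta$ over the tables and the samples.
\end{thm}

\begin{cor} \label{cor:tv}
In the same setting, with probability at least $1-\delta$, one can find a
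Bayesian network within total variation distance $\epsilon$ of $X$ in time
polynomial in $n$, $c^{-d}$, $1/\sigma$, $1/\delta$ and $1/\epsilon$.
\end{cor}

A vertex with $d$ parents has a table with $q^{d+1}$ entries. So for fixed
$c$, and $d$ the largest in-degree, the bound is polynomial in the size of the
network. It is polynomial in $n$ when $d=O(\log n)$ and
$\sigma,\delta\geq n^{-O(1)}$.

Efficient algorithms were known for trees \cite{CL68}, for given skeletons
that are trees or chordal \cite{CYBC23,BGGSV24}, and under additional
conditions on the distribution \cite{BH18,GA21}. If in-degrees and
out-degrees are both bounded, then \cite{AKN06} learns an approximating factor
graph, with an exponent that depends on the degrees. The algorithms of
\cite{MAGK20,FZU26} need few independence tests, but they assume correct
answers to tests that may involve nearly all variables. Smoothing is known to
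circumvent the parity obstacle for supervised learning under product
distributions \cite{KST09} and under Markov random fields \cite{CK25}; in the
latter work the graph must be given, or learned first at a cost whose exponent
depends on the order of the interactions. For undirected models the obstacle
is circumvented in \cite{GMM24} by observing a dynamics instead of independent
samples. To our knowledge, Theorem~\ref{thm:main} is the first result that
learns typical networks on arbitrary DAGs with an exponent independent
of~$d$.

Our starting point is an idea of Draisma \cite{Dra19}. For an arrow $i\to j$
in a Gaussian model, the minor $\det\Sigma[S+i,S+j]$ of the covariance matrix
is affine in the weight of that arrow. He shows that its slope is a principal
minor, up to a sign and a correction that he eliminates under a condition on
$S$. Principal minors are positive, so the hypersurface is nonsingular and the
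tube around it is thin.

We use this idea twice. First, a discrete independence polynomial has a slope
that is a sum of products of probabilities. This lets us \emph{verify} a
proposed parent set. Second, a regularised partial covariance between a vertex
and a product of some of its parents has a slope controlled by a quotient of
principal minors. This lets us \emph{find} the parent set without trying all
$\binom nd$ possibilities. In both cases the hypersurface is selected using
the data, and hence depends on the random point that should avoid it. Most of
the work goes into controlling this dependence without a union bound over
$n^d$ hypersurfaces.

\subsection*{Organisation}
Section~\ref{sec:Background} collects the known facts that we need.
Section~\ref{sec:Proof} describes the algorithm and proves the theorem and
the corollary. Section~\ref{sec:Open} comments on the hypotheses.

\section{Background} \label{sec:Background}

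\subsection*{Markov properties}
For $v\in W\subseteq V$, let $\pa_W(v)$ and $\nb_W(v)$ be the sets of parents
and of neighbours of $v$ in the induced subgraph $G[W]$. The \emph{Markov
blanket} $\mb_W(v)$ consists of $\nb_W(v)$ and the other parents of children
of $v$, all taken in $G[W]$. If $X_W$ factorises according to $G[W]$, then the
following hold \cite{Lau96}:
\begin{enumerate}
\item[(M1)] given $X_{\pa_W(v)}$, the variable $X_v$ is independent of the
other earlier variables in $W$;
\item[(M2)] given $X_{\mb_W(v)}$, it is independent of all other variables
in $W$;
\item[(M3)] if $W'$ is an initial segment of $W$, then $X_{W'}$ factorises
according to $G[W']$.
\end{enumerate}
Two DAGs are Markov equivalent precisely when they have the same adjacencies
and the same induced subgraphs $u\to v\leftarrow w$ \cite{VP90}.

\subsection*{Positivity}
Generating the variables in topological order shows that
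\begin{equation} \label{eq:pos}
\Pr[X_T=x_T]\geq c^{|T|}\qquad\text{for all }T\subseteq V,\ x_T\in Q^T.
\end{equation}
This remains true if the table of a vertex outside $T$ is replaced by one
that freezes its value.

\subsection*{Densities of sums}
For a real random variable $\xi$, let $M(\xi)$ be the essential supremum of
its density.

\begin{prop}[\cite{BC14}] \label{prop:BC}
If $\xi_1,\ldots,\xi_k$ are independent and have bounded densities, then
$M(\xi_1+\cdots+\xi_k)^{-2}\geq\frac12\sum_i M(\xi_i)^{-2}$.
\end{prop}

Besides this we only use the inequalities of Chebyshev and Hoeffding.

\section{Proof of the theorem} \label{sec:Proof}

We may assume that $d\geq2$. Set $L:=n/(\sigma\delta c^d)$, and let $B=2^J$
be the least power of two with $B\geq\max(B_0,L^{16})$. Here $B_0$ is an
absolute constant, large enough for the numerical estimates below. We will
often use that
\[ 2^d\leq q^d\leq c^{-d}\leq c^{-d}/\sigma\leq L\leq B^{1/16}
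\quad\text{and}\quad n\leq\delta L. \]
A single draw of $X$ is called a \emph{row}. It suffices to use $B^{O(1)}$
rows and time.

\subsection*{Conditional independence hypersurfaces}
A \emph{triple} $(i,j,S)$ consists of distinct vertices $i,j$ and a set
$S\subseteq V-i-j$ with $|S|\leq d$. Writing $\one$ for an all-one vector, put
\[ f_{ij|S}:=p_{00}p_{11}-p_{01}p_{10},\qquad
p_{xx'}:=\Pr[X_i=x,\ X_j=x',\ X_S=\one]. \]
This polynomial in the parameters is symmetric in $i$ and $j$, and it vanishes
whenever $X_i$ and $X_j$ are independent given $X_S$.

\begin{de}
The triple $(i,j,S)$ is \emph{anchored at $k$} if $k\in S+i+j$ and
$i,j\in\pa(k)+k$. Thus it is anchored at some vertex if and only if $i$ and
$j$ are adjacent or have a common child in $S$.
\end{de}

The next lemma is the discrete counterpart of the theorem in \cite{Dra19}.

\begin{lm} \label{lm:slope}
If $(i,j,S)$ is anchored at $k$, then $f_{ij|S}$ is affine in $t:=a_{k,\one}$,
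with slope at least $c^{4d}$.
\end{lm}

\begin{proof}
The probability of $x\in Q^V$ is affine in $t$, and it involves $t$ only when
$x_{\pa(k)}=\one$. For $b\in\{0,1\}$ let $u_b$ be the probability that $X$
equals $\one$ on $(S\cup\pa(k))-k$ in the network with $X_k$ frozen at $b$.

If $k\in S$, then $i,j\in\pa(k)$, so only $p_{11}$ involves $t$. Its
derivative is $u_1$, and $f_{ij|S}$ has slope $p_{00}u_1$. Otherwise we may
assume that $k=j$ and $i\in\pa(j)$. Then $p_{00}$ and $p_{01}$ do not involve
$t$, while $p_{11}$ and $p_{10}$ have derivatives $u_1$ and $-u_0$. So the
slope is $p_{00}u_1+p_{01}u_0$. In both cases \eqref{eq:pos} bounds it from
below by $c^{d+2}c^{2d}\geq c^{4d}$.
\end{proof}

It matters that the parameter $t$ does not depend on $S$. Because of this we
can treat triples chosen from the data by fixing all parameters but one, a
device familiar from smoothed analysis \cite{BV06}.

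\begin{lm} \label{lm:adaptive}
Suppose that a deterministic rule, which may depend on $G$ but not on the
parameters, assigns at most $N$ triples to every sequence of $m$ rows. Apply
it to $m$ rows from the smoothed network. The probability that it selects an
anchored triple with $|f_{ij|S}|\leq\lambda$ is at most
$2\lambda n(m+1)N/(\sigma c^{4d})$.
\end{lm}

\begin{proof}
Generate the rows from independent uniform variables $\zeta_{l,v}\in[0,1]$, as
follows. If the parents of $v$ have the value $y$ in row $l$, cut $[0,1]$ into
consecutive intervals of lengths
$\theta_v(1\mid y),\theta_v(0\mid y),\theta_v(2\mid y),\ldots$, and give $v$
the value whose interval contains $\zeta_{l,v}$.

Fix $k$, all $\zeta_{l,v}$, and all parameters except $t=a_{k,\one}$. Row $l$
now depends on $t$ only through the truth of $\zeta_{l,k}\leq t$. As $t$
varies, we therefore see at most $m+1$ sequences of rows, and at most $(m+1)N$
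selected triples. By Lemma~\ref{lm:slope}, each of these that is anchored at
$k$ satisfies $|f_{ij|S}|\leq\lambda$ only for $t$ in an interval of length at
most $2\lambda/c^{4d}$. The density of $t$ is at most $1/\sigma$. Now sum
over $k$.
\end{proof}

\subsection*{A sieve for parent sets}
Let $s\in V$ and $U\subseteq V-s$. We construct a short list $\List(s,U)$ of
subsets of $U$, which is likely to contain $\pa(s)$ if
$U=V\setminus\des(s)$. The construction reads the \emph{first sample}. This
consists of a \emph{reference batch} of $B^{15}$ rows and of batches numbered
$0,\ldots,J$. Batch $j$ is divided into
\[ \ell:=40J+1 \quad\text{groups of}\quad r_j:=4^jB\leq B^3 \]
rows. In total there are fewer than $B^{16}$ rows.

Let $Y_v$ be the indicator of $X_v=1$, and let $Y_A:=\prod_{v\in A}Y_v$. For a
family $F$ of subsets of $U$, let $\Gamma:=(\EE[Y_AY_{A'}])_{A,A'\in F}$, and
let $\hat\Gamma$ be the corresponding matrix of averages over the reference
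batch. Give $\RR^F$ the inner product with the positive definite matrix
$I+\hat\Gamma$. Delete the standard basis vectors $e_A$ one at a time, always
choosing one that is farthest from the span of the other remaining ones.
(Orderings by residual variance are used for linear models in \cite{GH18}.)
Let $\rho_A$ be this distance when $e_A$ is deleted, and let $\rho_Aw_A$ be
the component of $e_A$ orthogonal to that span. Then the $w_A$ are
orthonormal, and $\rho_A^2$ is a quotient of two principal minors of
$I+\hat\Gamma$. Define
\[ Z_A:=\sum_{A'\in F}w_A(A')\,Y_{A'},\qquad \beta_A:=\EE[Z_AY_s]. \]
Here and below, $\EE$ refers to a fresh row, with the tables and the $w_A$
held fixed.

Given $j$, let $\hat\beta_A$ be the median of the averages of $Z_AY_s$ over
the $\ell$ groups of batch $j$. Let $\Sieve(F,j)$ consist of the $r_j$ members
of $F$ with the largest $|\hat\beta_A|$, or of all members if there are fewer.
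All ties are broken by a fixed rule.

\begin{de}
Let $h:=\lceil\log_2d\rceil$, and let $F_0$ be the family of subsets of $U$ of
size at most $1$. For a \emph{schedule} $0<t_1<\cdots<t_h\leq J$ define
\begin{equation} \label{eq:rec}
F_{i+1}:=\{A\cup A'\mid A,A'\in\Sieve(F_i,t_{i+1})\},\qquad i=0,\ldots,h-1.
\end{equation}
Then $\List(s,U)$ consists of the sets of size at most $d$ that lie in $F_h$
for some schedule.
\end{de}

Each $F_i$ has at most $B^6$ members, of size at most $2^i$, and there are at
most $B$ schedules. So $|\List(s,U)|\leq B^7$. The vectors $\rho_Aw_A$ and the
numbers $\rho_A^2,\hat\beta_A^2$ are rational, and exact linear algebra
computes the list in time $B^{O(1)}$.

Growing sets and pruning them by Parseval's identity goes back to
\cite{GL89,KM93} and is also the method of \cite{KST09}. Merging two halves is
familiar from group testing \cite{NPR11}. Two things are different here. The
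role of the Fourier basis is played by the $Z_A$, which depend on earlier
outcomes of the sieve. And early levels deliberately use \emph{few} rows, so
that these outcomes reveal little about the table of $s$; compare
\cite{DFHPRR15} for this principle in adaptive data analysis.

Until the end of Proposition~\ref{prop:list} we take $U=V\setminus\des(s)$,
and write $P:=\pa(s)$, $a_y:=a_{s,y}$ and $\pi_y:=\Pr[X_P=y]$. The law of
$X_U$ is determined by the tables of the vertices in $U$, and
$\EE[Y_s\mid X_U]=a_{X_P}$. We condition on those tables and on the
$U$-columns of the reference batch. This does not affect the law of the $a_y$.
We also assume that the reference batch estimates $\EE[Y_A]$ to within
$B^{-7}$ for all $A\subseteq U$ with $|A|\leq2d$. By Hoeffding's inequality,
this excludes an event of probability at most
\begin{equation} \label{eq:ref}
2(n+1)^{2d}e^{-2B}\leq B^{-1}.
\end{equation}

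\begin{lm} \label{lm:dual}
Suppose that $F$ has at most $B^6$ members, all of size at most $k\leq d$.
Then $\sum_{A\in F}\beta_A^2\leq1$, and every $A\in F$ satisfies
$\EE[Z_A^2]\leq1$ and $\EE[Z_AY_A]\geq c^{2k}/4$.
\end{lm}

\begin{proof}
The operator norm of $\Gamma-\hat\Gamma$ is at most
$B^{-1}\leq\eta:=c^{2k}/4$. So $I+\hat\Gamma-\Gamma$ is positive semidefinite,
and the Gram matrix of the $Z_A$ has norm at most $1$. This gives
$\EE[Z_A^2]\leq1$. It also gives
$\sum_A\beta_A^2=\EE[Y_s\sum_A\beta_AZ_A]\leq(\sum_A\beta_A^2)^{1/2}$, which
is the first claim.

Order subsets linearly by declaring $A'\prec A$ if the last vertex in their
symmetric difference belongs to $A$. Put
\[ \mu_u:=\theta_u(1\mid X_{\pa(u)}),\qquad
\xi_u:=\frac{Y_u-\mu_u}{\mu_u(1-\mu_u)},\qquad g_A:=\prod_{u\in A}\xi_u. \]
Then $|\xi_u|\leq1/c$. Given the variables earlier than $u$, the mean of
$\xi_u$ is $0$ and that of $\xi_uY_u$ is $1$. Integrating out the variables
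from last to first, we find $\EE[g_AY_A]=1$, and $\EE[g_AY_{A'}]=0$ for
$A'\prec A$. Let $A\in F$, and let $z$ be $e_A$ plus a linear combination of
the $e_{A'}$ with $A'\prec A$. By Cauchy--Schwarz, $z^T\Gamma z\geq c^{2k}$,
and hence
\[ z^T(I+\hat\Gamma)z\geq(1-\eta)z^Tz+c^{2k}\geq1+3\eta. \]
At every deletion step this applies to the $\prec$-largest remaining set.
Since we delete a farthest vector, $\rho_A^2\geq1+3\eta$ for all $A\in F$.
Also $\rho_A^2\leq e_A^T(I+\hat\Gamma)e_A\leq2$.

Finally, $w_A^T(I+\hat\Gamma)e_A=\rho_A$, while $w_A^Te_A=1/\rho_A$ and
$w_A^Tw_A\leq1$. Therefore
\[ \EE[Z_AY_A]=w_A^T\Gamma e_A\geq\rho_A-\frac1{\rho_A}-\eta
\geq\frac{3\eta}{\sqrt2}-\eta\geq\eta. \qedhere \]
\end{proof}

For $A\subseteq P$, the number $\EE[Z_AY_A]$ is the derivative of $\beta_A$
when all $a_y$ with $y_A=\one$ are raised together. We next show that enough
randomness is left in the $a_y$ to profit from its positivity.

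Let $\cD_t$ denote the values of $X_U$ and $Y_s$ in batches $0,\ldots,t$.
These batches have $R_t$ rows in total, where $r_t\leq R_t\leq2\ell r_t$. Let
$N_y$ count those rows with $X_P=y$, and let $N'_y$ count those with $X_P=y$
and $Y_s=1$. Call $\cD_t$ \emph{regular} if
\[ 0<N_y\leq2R_t\pi_y\quad\text{and}\quad N'_y/N_y\in\Lambda_{s,y}
\qquad\text{for all }y\in Q^P. \]

\begin{lm} \label{lm:regular}
With probability at least $1-3B^{-3/16}$, all of $\cD_0,\ldots,\cD_J$ are
regular.
\end{lm}

\begin{proof}
Put $\omega:=B^{-1/4}$. Except with probability
$2\omega q^d/\sigma\leq2L\omega$, every $a_y$ is at distance at least $\omega$
from the ends of its interval. Fix such parameters. For regularity it suffices
that, for all $y$,
\[ |N_y-R_t\pi_y|\leq R_t\pi_y/2\quad\text{and}\quad
|N'_y-a_yN_y|\leq\omega R_t\pi_y/2. \]
The two differences have mean zero and variances at most $R_t\pi_y$ and
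$R_t\pi_y/4$. By Chebyshev's inequality and \eqref{eq:pos}, a given pair $t,y$
violates one of the conditions with probability at most
$5/(\omega^2R_t\pi_y)\leq5\cdot4^{-t}LB^{-1/2}$. The total probability of
failure is thus at most $2LB^{-1/4}+7L^2B^{-1/2}\leq3B^{-3/16}$.
\end{proof}

\begin{lm} \label{lm:step}
Let $0\leq t<j\leq J$ and condition on a regular value of $\cD_t$. Let $F$ be
a family determined by $\cD_t$, with at most $B^6$ members, all of size at
most $k$, where $1\leq k\leq d$. If $A\in F$ is a subset of $P$, then
\[ \Pr[A\notin\Sieve(F,j)\mid\cD_t]\leq 350\sqrt{\ell}\,c^{-3k}\,2^{t-j}. \]
\end{lm}

\begin{proof}
Given $\cD_t$, the $a_y$ are independent, and the density of $a_y$ is
proportional to $a^{N'_y}(1-a)^{N_y-N'_y}$ on
$\Lambda_{s,y}\subseteq[c,1-c]$. Its maximum is at
$a^*:=N'_y/N_y\in\Lambda_{s,y}$, and its logarithmic derivative has absolute
value
\[ \frac{N_y|a-a^*|}{a(1-a)}\leq\frac{4R_t\pi_y}{c}\,|a-a^*|. \]
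So at the points of $\Lambda_{s,y}$ within distance
$\tau:=(c/(2R_t\pi_y))^{1/2}$ of $a^*$, the density is at least $1/e$ times
its maximum. Since $R_t\pi_y\geq Bc^d\geq\sigma^{-2}$, we have
$\tau\leq\sigma$, and these points form an interval of length at least $\tau$.
Hence
\[ M(a_y)^2\leq e^2/\tau^2\leq30\,\ell r_t\pi_y/c. \]

Now $\beta_A=\sum_y\gamma_ya_y$, where the coefficients
$\gamma_y:=\EE[Z_A1_{\{X_P=y\}}]$ are determined by $\cD_t$. As
$A\subseteq P$, Cauchy--Schwarz and Lemma~\ref{lm:dual} yield
\[ \sum_y\frac{\gamma_y^2}{\pi_y}\geq\Big(\sum_{y:\,y_A=\one}\gamma_y\Big)^2
=\EE[Z_AY_A]^2\geq\frac{c^{4k}}{16}. \]
Proposition~\ref{prop:BC} gives $M(\beta_A)^{-2}\geq c^{4k+1}/(960\,\ell r_t)$,
so $M(\beta_A)\leq31\sqrt{\ell r_t}\,c^{-3k}$. Thus
\begin{equation} \label{eq:tube}
\Pr\big[\,|\beta_A|\leq5/\sqrt{r_j}\ \big|\ \cD_t\big]
\leq310\sqrt\ell\,c^{-3k}\,2^{t-j}.
\end{equation}

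Given the $a_y$, batch $j$ is independent of $\cD_t$. For $A'\in F$, a group
average of $Z_{A'}Y_s$ has mean $\beta_{A'}$ and variance at most $1/r_j$, so
its error exceeds $2/\sqrt{r_j}$ with probability at most $1/4$. By
Hoeffding's inequality, the error of the median does so with probability at
most $e^{-\ell/8}\leq B^{-7}$. Hence, except with probability
$B^{-1}\leq2^{t-j}$, all $\hat\beta_{A'}$ are within $2/\sqrt{r_j}$ of the
$\beta_{A'}$. Suppose that this holds and that $|\beta_A|>5/\sqrt{r_j}$. Then
$|\hat\beta_{A'}|\geq|\hat\beta_A|$ implies $|\beta_{A'}|>1/\sqrt{r_j}$. By
Lemma~\ref{lm:dual} there are fewer than $r_j$ such $A'$, so $A$ is kept.
Together with \eqref{eq:tube} this proves the lemma.
\end{proof}

To make the bound in Lemma~\ref{lm:step} as small as $\delta/n$ at each level
separately, we would have to multiply the batch size by a power of $n$ at
every level. Trying all schedules lets us pay such a factor only once.

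\begin{prop} \label{prop:list}
For each $s\in V$, we have $\pa(s)\in\List(s,V\setminus\des(s))$ with
probability at least $1-B^{-1/8}$.
\end{prop}

\begin{proof}
Put the elements of $P$ on distinct leaves of a complete binary tree of depth
$h$, leaving the other leaves empty. A \emph{block of level $i$} is the set of
elements under a node of height $i$. There are at most $2^h\leq2d$ blocks of
each level. Those of level $0$ lie in $F_0$, and the block of level $h$
is~$P$.

We define a random schedule. Put $T_0:=0$. Suppose that $T_i\leq J$ for some
$i<h$, and that $F_i$ contains all blocks of level $i$. Let $T_{i+1}$ be the
least $j$ with $T_i<j\leq J$ such that $\Sieve(F_i,j)$ contains all these
blocks, and form $F_{i+1}$ by \eqref{eq:rec} with $t_{i+1}=T_{i+1}$. Then
$F_{i+1}$ contains all blocks of level $i+1$. If there is no such $j$, put
$T_{i+1}:=\infty$ and say that the process \emph{fails}. If it does not fail,
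then $P\in\List(s,U)$.

The data $\cD_t$ determine whether $T_i=t$, and in that case they determine
$T_1,\ldots,T_{i-1}$ and $F_i$. Apply Lemma~\ref{lm:step} with $k=2^i<d$ to
each block of level $i$. We find that if $T_i=t$ and $\cD_t$ is regular, then
\[ \Pr[T_{i+1}>j\mid\cD_t]\leq C_i\,2^{t-j},\qquad
C_i:=700\,d\sqrt\ell\,c^{-3\cdot2^i}, \]
for $t\leq j\leq J$; for $j=t$ this is trivial.

Fix $i<h$ and $0=t_0<t_1<\cdots<t_i\leq J$. Consider the event that all
$\cD_t$ are regular, that $T_1=t_1,\ldots,T_i=t_i$, and that $T_{i+1}>J$.
Conditioning successively on $\cD_{t_i},\ldots,\cD_{t_0}$ bounds its
probability by
\[ C_i\,2^{t_i-J}\prod_{g<i}C_g\,2^{t_g-(t_{g+1}-1)}
\leq2^{-J}\prod_{g<h}(2C_g). \]
There are at most $(J+1)^h$ such sequences, and $\sum_{g<h}2^g<2d$. So the
probability that all $\cD_t$ are regular and the process fails is at most
\[ B^{-1}\,c^{-6d}\,\big(1400\,d\,(J+1)\sqrt\ell\,\big)^h. \]
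Here $c^{-6d}\leq B^{3/8}$. Since $d\leq J$, the last factor is
$2^{O(\log^2J)}$, which is at most $B^{1/4}$. Adding \eqref{eq:ref} and the
bound of Lemma~\ref{lm:regular}, we get a total of at most
$B^{-3/8}+B^{-1}+3B^{-3/16}\leq B^{-1/8}$.
\end{proof}

\subsection*{Peeling}
The algorithm will remove vertices one at a time. The following notion is a
special case of removability in the sense of \cite{MAGK20}, and the tests
below are modelled on those in that paper.

\begin{de}
A vertex $v\in W$ is \emph{peelable from $W$} if every child $w$ of $v$ in
$G[W]$ satisfies
\[ \pa_W(w)-v\subseteq\nb_W(v)\quad\text{and}\quad
\nb_W(v)-w\subseteq\nb_W(w). \]
A \emph{peeling} starts with $W=V$ and the graph $\hat G$ on $V$ without
arrows. Each step takes a vertex $v$ that is peelable from $W$, records
$P_v:=\nb_W(v)$, adds to $\hat G$ the arrows $u\to v$ for $u\in P_v$, and
replaces $W$ by $W-v$.
\end{de}

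\begin{lm} \label{lm:peel}
At every stage of a peeling, $X_W$ factorises according to $G[W]$, and
whenever $u,w\in W$ and $w\in\des(u)$, there is a directed path from $u$ to
$w$ in $G[W]$. If $W=\emptyset$, then $\hat G$ is a DAG that is Markov
equivalent to $G$.
\end{lm}

\begin{proof}
The first two claims hold for $W=V$. Let $v$ be peelable from $W$, with
children $w_1,\ldots,w_r$ in topological order. Then
$\pa_W(w_l)=\pa_W(v)+v+w_1+\cdots+w_{l-1}$. In the factorisation of $X_W$,
only the factors of $v,w_1,\ldots,w_r$ involve $x_v$, and their product is a
conditional distribution of these variables given $X_{\pa_W(v)}$. Sum it over
$x_v$ and expand the result by the chain rule in the order $w_1,\ldots,w_r$.
This factorises $X_{W-v}$ according to $G[W-v]$. Moreover, $u\to v\to w$ in
$G[W]$ forces $u\to w$, so directed paths can bypass $v$.

Now let $W=\emptyset$. The head of each arrow of $\hat G$ was peeled before
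its tail, so $\hat G$ is acyclic. It has the same adjacencies as $G$. Let
$u,w$ be nonadjacent neighbours of $v$. If $v$ is peeled first among the
three, then neither $u$ nor $w$ is a child of $v$ in $G$, so
$u\to v\leftarrow w$ in both graphs. If, say, $u$ is peeled first, then
$v\to u$ in $\hat G$, and $u\to v\leftarrow w$ in $G$ would make $w$ a
neighbour of $u$. So this configuration occurs in neither graph.
\end{proof}

Let $v\in W$ and $P\subseteq W-v$ with $|P|\leq d$. The \emph{tests} of the
pair $(v,P)$ are
\begin{enumerate}
\item[(A)] the triples $(v,w,P)$ with $w\in W\setminus(P+v)$, and
\item[(B)] the triples $(i,j,S)$ with $v\in S+i+j\subseteq P+v$.
\end{enumerate}
There are at most $n+4^{d+1}$ of them. Suppose that each is labelled
\emph{zero} or \emph{nonzero}. The pair \emph{passes} if all tests (A) are
labelled zero and all tests (B) nonzero. The labels are \emph{sound} if all
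true conditional independences among the tests are labelled zero and all
anchored tests nonzero.

\begin{lm} \label{lm:tests}
At any stage of a peeling, and with sound labels, $(v,P)$ passes if and only
if $v$ is peelable from $W$ and $P=\nb_W(v)$.
\end{lm}

\begin{proof}
Suppose that $v$ is peelable and $P=\nb_W(v)$. Then $P=\mb_W(v)$, so the tests
(A) are labelled zero by (M2). If $i,j$ in a test (B) are not adjacent, then
neither is $v$ or a child of $v$. So both are parents of $v$, and $v\in S$.
Hence all tests (B) are anchored.

Conversely, suppose that $(v,P)$ passes. No test (A) is anchored. Therefore
$P$ contains $\nb_W(v)$, and then also $\mb_W(v)$. Assume that some $w\in P$
is not adjacent to $v$, and let $W'$ be the initial segment of $W$ that ends
with the later of $v$ and $w$. These two have no common child in $W'$, so
$S:=\mb_{W'}(v)$ is contained in $P-w$. By (M3) and (M2), $(v,w,S)$ is a test
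(B) labelled zero, a contradiction. Thus $P=\nb_W(v)=\mb_W(v)$, which gives
the first inclusion in the definition of peelability.

If the second inclusion fails, then some child $w$ of $v$ is not adjacent to
some $u\in P-w$. If $u$ is later than $w$, then $u$ is also a child of $v$ and
we exchange the two. Now $v\in\pa_W(w)\subseteq P+v$, and by (M1) the triple
$(u,w,\pa_W(w))$ is a test (B) labelled zero. This is again a contradiction.
\end{proof}

The set $W$ depends on the data, so Proposition~\ref{prop:list} says nothing
about $\List(v,W-v)$. We use the arrows found so far to reconstruct the set to
which it does apply. For $v\in W$, let $U_v$ be the set of vertices in $V-v$
that cannot be reached from $v$ by a directed path in the current $\hat G$.
The \emph{candidates} for $v$ are the sets $(P_u\cap W)-v$ with $u\notin W$,
and the members of $\List(v,U_v)$ that are contained in $W$.

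\begin{lm} \label{lm:progress}
At a stage of a peeling with $W\neq\emptyset$, let $s$ be the last vertex of
$W$. Then $s$ is peelable from $W$. If $\pa(s)\in\List(s,V\setminus\des(s))$,
then $\nb_W(s)$ is a candidate for $s$.
\end{lm}

\begin{proof}
As $s$ has no children in $W$, it is peelable and $\nb_W(s)=\pa_W(s)$. Suppose
first that a parent $u$ of $s$ has been peeled. The two inclusions for $u$ and
its child $s$, intersected with $W$, give
$\pa_W(s)\subseteq(P_u\cap W)-s\subseteq\nb_W(s)$, and we are done.

Otherwise $\nb_W(s)=\pa(s)$, and it suffices to show that the set of vertices
reachable from $s$ in $\hat G$ is $\des(s)$. Every $x\in\des(s)-s$ has been
peeled, from a set $W'$ containing $s$. By Lemma~\ref{lm:peel} there is a
directed path from $s$ to $x$ in $G[W']$. Its penultimate vertex $x'$ lies in
$\des(s)\cap P_x$, so $x'\to x$ in $\hat G$. By induction along the
topological order, all of $\des(s)$ is reachable.

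It remains to exclude an arrow $x\to u$ of $\hat G$ with $x\in\des(s)$ and
$u\notin\des(s)$. Such a vertex $u$ was peeled from a set $W'$ containing $s$
and $x$. Choose a path $s=x_0\to\cdots\to x_l=x$ in $G[W']$. In $G$, any edge
between $u$ and some $x_i$ points towards $x_i$, because $u\notin\des(s)$. In
particular $u\to x_l$. If $u\to x_i$ with $i\geq1$, then $x_{i-1}$ is adjacent
to $u$ by peelability, so $u\to x_{i-1}$. Hence $u$ is a peeled parent of $s$,
contrary to our assumption.
\end{proof}

\subsection*{The algorithm}
Draw the first sample and an independent \emph{second sample} of $B^{51}$
rows. Put $\lambda:=B^{-25}$. To label a triple, evaluate
$p_{00}p_{11}-p_{01}p_{10}$ at the frequencies in the second sample, and
answer zero if and only if the absolute value is at most $\lambda/2$.

Start with $W=V$ and no arrows. While $W\neq\emptyset$, go through the pairs
$(v,P)$ with $v\in W$ and $P$ a candidate for $v$, in a fixed order. For the
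first pair that passes, record $P_v:=P$, add the arrows from $P$ to $v$ to
$\hat G$, and remove $v$ from $W$. Stop if no pair passes. Finally, return
$\hat G$.

\begin{proof}[Proof of the theorem]
The algorithm uses $B^{O(1)}$ rows and time. To prove correctness, consider
the \emph{ideal run}. It makes no tests, and instead takes the first pair
$(v,P)$ such that $v$ is peelable and $P=\nb_W(v)$. This is a peeling, and it
is determined by $G$ and the first sample. Let $\cT$ be the set of tests of
all pairs at all of its stages. Then
\[ |\cT|\leq n^2(B^7+n)(n+4^{d+1})\leq B^8. \]
Each of the following statements fails with probability at most $\delta/3$.
\begin{enumerate}
\item For all $s$ we have $\pa(s)\in\List(s,V\setminus\des(s))$. Indeed,
Proposition~\ref{prop:list} gives the bound $nB^{-1/8}\leq\delta B^{-1/16}$.
\item All anchored triples in $\cT$ have $|f_{ij|S}|>\lambda$. Indeed,
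Lemma~\ref{lm:adaptive} gives the bound
$2\lambda B^{24}n/(\sigma c^{4d})\leq2\delta L^4/B$.
\item For all triples in $\cT$, the four frequencies in the second sample are
within $\lambda/8$ of the $p_{xx'}$. Indeed, given the tables, that sample is
independent of $\cT$, and Hoeffding's inequality gives the bound
$8B^8e^{-B/32}$.
\end{enumerate}
Assume all three. By (3), each $f_{ij|S}$ with $(i,j,S)\in\cT$ is estimated to
within $\lambda/2$. So by (2) the labels on $\cT$ are sound. By
Lemma~\ref{lm:tests} and induction over the stages, the algorithm makes the
same choices as the ideal run. By (1) and Lemma~\ref{lm:progress}, that run
continues until $W$ is empty. By Lemma~\ref{lm:peel}, the output is Markov
equivalent to $G$.
\end{proof}

\begin{proof}[Proof of the corollary]
Run the algorithm with $\delta/2$. If it succeeds, then $X$ factorises
according to $\hat G$, which has in-degree at most $d$. There are at most
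$nq^d$ conditional distributions to estimate, and by \eqref{eq:pos} each
conditioning event has probability at least $c^d$. By Hoeffding's inequality,
polynomially many new rows estimate all of them to within total variation
distance $\epsilon/n$, except with probability $\delta/2$. Couple the
estimated network with the true one vertex by vertex. The two then differ with
probability at most $\epsilon$.
\end{proof}

\section{On the hypotheses of the theorem} \label{sec:Open}

We have not tried to optimise the constant $C$. Our proof gives a very large
value, and we make no claim that the algorithm is practical.

The lower bound $c$ enters through $c^{-d}$. If $q=2$ and the $a_{v,y}$ are
uniform on all of $[0,1]$, then except with probability $\delta$ they all lie
in $[c,1-c]$ for $c=\delta/(2^{d+1}n)$. Conditionally on this event the
theorem applies. So such networks, too, can be learned in polynomial time for
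each fixed $d$. We do not know whether the exponent can be made independent of
$d$ in this case.

The following two examples concern the dependence on $\sigma$ and on $n$.

\begin{ex}
Let all variables except $X_s$ be independent fair bits, and let $X_s$ be the
parity of $d\leq\log_2n$ of them, flipped with probability $1/4$. Perturbing
the tables by at most $\sigma$ changes the law of $m$ rows by at most
$mn\sigma$ in total variation. Suppose that $1/\sigma$ in the theorem could be
replaced by $\log(1/\sigma)$. Then, taking $\sigma=2^{-n}$, we would find the
parents of $s$ in polynomial time from \emph{unperturbed} rows. So such an
improvement would learn parities of logarithmic size with noise in polynomial
time. \hfill $\clubsuit$
\end{ex}

\begin{ex}
Exact recovery needs $\Omega(n^2)$ rows, already for $q=2$, $d=1$, $c=1/4$ and
$\sigma=1/2$. Split $V$ into $n/2$ ordered pairs $(u,v)$, include each arrow
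$u\to v$ independently with probability $1/2$, and draw all parameters from
$[1/4,3/4]$. Consider one pair and $m$ rows.

If the arrow is present, then with probability $1/(4\sqrt m)$ we have
$a_{v,0}\in[3/8,5/8]$ and $|a_{v,1}-a_{v,0}|\leq1/(8\sqrt m)$. If it is
absent, then with probability $1/2$ the single parameter of $v$ lies in
$[3/8,5/8]$. Condition on these events and couple that parameter with
$a_{v,0}$. The Kullback--Leibler divergence between the two laws of the rows
is then at most $\frac{16}{3}m(a_{v,1}-a_{v,0})^2\leq1/12$, so their total
variation distance is below $1/2$ by Pinsker's inequality. Hence every
decision about this arrow is wrong with probability at least $1/(16\sqrt m)$.
The pairs are independent, so all $n/2$ decisions are right with probability
at most $\exp(-n/(32\sqrt m))$. \hfill $\clubsuit$
\end{ex}

\end{document}
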